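\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\nam}{n_{\alpha,m}}
\newcommand{\na}{n_{\alpha}}

\begin{document}

\begin{center}
\Large Partitions with prescribed sum of reciprocals: \\
an elementary approach
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\centerline{\bf Abstract}

\noindent
By a theorem of Graham, every integer from some threshold $\nam$ onwards is a sum of distinct integers, none smaller than $m$, whose reciprocals add up to a prescribed positive rational $\alpha$. Van Doorn proved a nearly optimal upper bound on $n_{\alpha,1}$ and an asymptotic formula for $\nam$, using deep theorems on unit fractions together with computer calculations. We obtain both results from one short construction, whose only outside input is Chebyshev's estimates for the primes. The bound on $n_{\alpha,1}$ comes out somewhat stronger.

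\section{Introduction and overview of results}
Let $\alpha = \frac{p}{q}$ be a positive rational. In the terminology of \cite{vd}, an $\alpha$-partition of $n$ is a set of positive integers with sum $n$ and reciprocal sum $\alpha$. A set is $m$-large if it has no element below $m$, and $M$-free if it contains no multiple of $M$. We write $\nam$ for the least positive integer from which on every integer has an $m$-large $\alpha$-partition, and we put $\na := n_{\alpha,1}$.

That $\nam$ always exists, and that $n_1 = 78$, is due to Graham \cite{gr}. The two main results of van Doorn \cite[Theorems 1 and 3]{vd} make this quantitative. The first says that for each $\epsilon > 0$ there is a $c$ such that, for all $\alpha$,
\begin{equation} \label{first}
\na < \frac{c q \log^3 q}{\min(\alpha,1) \log\log q} + c(e+\epsilon)^{2\alpha}.
\end{equation}
The second says that, for fixed $\alpha$ and $m \to \infty$,
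\begin{equation} \label{second}
\nam = \big(\tfrac12 + o(1)\big)(e^{2\alpha} - 1)m^2.
\end{equation}
The proof of \eqref{first} combines a theorem of Yokota (see \cite[Lemma 2]{vd}), the density theorems of Bloom \cite{bloom} and of Liu and Sawhney \cite{ls}, and computer-assisted results from \cite{vdc}. The proof of \eqref{second} is a separate argument. It rests on the two main propositions of Croot \cite{cr}, on smooth numbers in arithmetic progressions, and on Graham's theorem for $\alpha = 1$, which starts from a table of partitions.

None of these results is needed below. In Section \ref{uniform} we prove a single upper bound on $\nam$ that is uniform in $\alpha$. In Section \ref{one} we fix $m$ and read off \eqref{first}, with $e^{2\alpha}$ in place of $(e+\epsilon)^{2\alpha}$. In Section \ref{two} we fix $\alpha$ and read off \eqref{second}. The remaining results of \cite{vd}, a lower bound for prime $q$ and a count of the $\alpha$ with $\na \le n$, are not revisited.

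Several of our ingredients are borrowed. Lemmas \ref{small} and \ref{large} are a variant of the classical method of expanding a fraction over a highly composite denominator, as used by Erd\H{o}s, by Bleicher and Erd\H{o}s \cite{be} and by Yokota; see \cite[Section 2.1]{bvd} for a recent account. Discarding the integers with a very large prime factor and then cancelling prime powers from a denominator is the approach of Martin \cite{martin} and Croot \cite{cr}. Lemma \ref{third} is modelled on Graham's doubling recursion. From \cite{vd} we take the idea of joining an $M$-free partition to a set of multiples of $M$, and that of reaching a residue class by exchanging sets with equal reciprocal sums.

The step that appears to be new is a stopping argument. We cancel each prime power by a set that depends only on the corresponding partial fraction. One extra unit fraction then disturbs few of these sets, so the remainder moves in small steps and we can stop just before it turns negative. This takes the place of the exponential sums in \cite{cr}.

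As in \cite{vd}, $\sum A$ and $\sum A^{-1}$ are the sum and the reciprocal sum of a finite set $A$, the set $kA$ is $\{ka : a \in A\}$, and $\log t$ is read as $1$ for $t < e$. An integer is $w$-smooth if none of its prime factors exceeds $w$. Implied constants are absolute unless a subscript says otherwise. Chebyshev's estimates \cite[Theorems 7 and 414]{hw} state that, for $t \ge 2$, there are $\pi(t) \ll t/\log t$ primes up to $t$, and that the sum of their logarithms is $\gg t$.

\section{A uniform bound on $\nam$} \label{uniform}
This section is devoted to the following bound, whose proof also shows that $\nam$ exists.

\begin{theorem} \label{main}
There is an absolute constant $c$ with the following property. For every $\epsilon > 0$ there is an $m_0$ such that, for all $m \ge m_0$ and all positive rationals $\alpha = \frac{p}{q}$,
$$\nam < \tfrac12 \big(e^{2\alpha+\epsilon} - 1\big)m^2 + \frac{c}{\alpha^2} + \frac{cq\log^3 q}{\log\log q}.$$
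\end{theorem}

We use four lemmas. The first two control the sum of reciprocals, and the other two control the sum. In the first two, $y \ge 4$ is a power of two and $P$ is the product of the odd primes up to $y$.

\begin{lemma} \label{small}
Let $k \ge y$ be a power of two, and suppose that $\frac{y}{k} \le \beta < 2$ and $kP\beta \in \mathbb{Z}$. Then there is a set $B$ with $\sum B^{-1} = \beta$ and $\sum B \le 2ky\pi(y)$. Each of its elements has odd part dividing $P$, and is either a power of two or larger than $k$.
\end{lemma}

\begin{proof}
By partial fractions, $k\beta = a_1 + \sum_v \frac{a_v}{v}$ with integers $a_1$ and $0 \le a_v < v$, where $v$ runs over the primes dividing $P$. The sum over $v$ is less than $y \le k\beta$, so $0 \le a_1 < 2k$. For each $v$, now including $v = 1$, the number $\frac{a_v}{k} \in [0,2)$ thus has a binary expansion $\sum_{j \in J_v} 2^{-j}$ with $1 \le 2^j \le k$. Let $B$ consist of the distinct integers $2^jv$ with $j \in J_v$, so that $\sum B^{-1} = \beta$. Each of the $\pi(y)$ values of $v$ contributes less than $2ky$ to $\sum B$. If $v > 1$, then $\frac{1}{2^jv} \le \frac{a_v}{kv} < \frac1k$.
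\end{proof}

\begin{lemma} \label{large}
Let $X \ge 1$, and let $a$ and $u$ be integers with $u$ odd and $0 \le a < u \le P$. Then there is a set $C(u,a)$, empty if $a = 0$, such that
$$\sum C(u,a)^{-1} < \frac{2}{X}, \qquad \sum C(u,a) \ll (u+X)y^2\pi(y),$$
and $kP\big(\frac{a}{u} - \sum C(u,a)^{-1}\big) \in \mathbb{Z}$ for every power of two $k \ge X$. The odd part of each of its elements is $u$ times a divisor of $P$.
\end{lemma}

\begin{proof}
Suppose $a \neq 0$, and let $t \ge 1$ be the least power of two with $tu \ge X$. Then $t$ divides $k$, and $tu \le \max(u, 2X)$. As $u \le P$, there is an integer $r \in [P, 2P)$ with $r \equiv atP \pmod{u}$. Lemma \ref{small}, applied with $y$ in the role of $k$, gives a set $B$ with $\sum B^{-1} = \frac{r}{P}$ and $\sum B \le 2y^2\pi(y)$. The set $C(u,a) := tuB$ has all the stated properties, since its reciprocal sum is $\frac{r}{tuP} < \frac{2}{X}$ and
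\[
tP\Big(\frac{a}{u} - \frac{r}{tuP}\Big) = \frac{atP - r}{u} \in \mathbb{Z}. \qedhere
\]
\end{proof}

\begin{lemma} \label{third}
For all integers $j \ge 0$ and $0 \le t < 2^j$, the number $22 \cdot 2^j - 6 + 43t$ has a $\frac13$-partition into $7$-smooth parts.
\end{lemma}

\begin{proof}
Take the parts $4 \cdot 2^j$, $12 \cdot 2^j$ and $6 \cdot 2^i$ for $0 \le i < j$. Their sum is $22 \cdot 2^j - 6$ and their reciprocal sum is $\frac13$. For each $2^i$ in the binary expansion of $t$, replace $6 \cdot 2^i$ by $7 \cdot 2^i$ and $42 \cdot 2^i$. The parts stay distinct and the sum grows by $43t$. The reciprocal sum is unchanged, because $\frac16 = \frac17 + \frac1{42}$.
\end{proof}

\begin{lemma} \label{all}
Let $h \ge 5$ be a power of $5$. There is a rational $\gamma$, equal to a sum of $O(\log h)$ unit fractions with denominators in $[h, 258h]$, and there is an integer $N \ll h\log h$, such that every $n \ge N$ has a $43$-free $\gamma$-partition.
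\end{lemma}

\begin{proof}
Put $g := 43h$ and $D := \{2g + 2^i : 1 \le 2^i < g\}$. The subset sums of $D$ cover all residues modulo $g$. Since $D \subset (2g, 3g)$, the sets $2D$, $3D$ and $6D$ are disjoint. So for $E \subseteq D$, the set $F := 2(D \setminus E) \cup 3E \cup 6E$ satisfies
$$\sum F^{-1} = \sum (2D)^{-1}, \qquad \sum F = 2\sum D + 7\sum E \le R := 9\sum D,$$
and it contains no multiple of $5$ or $43$. We take $\gamma := \frac{1}{3h} + \sum (2D)^{-1}$ and $N := 6R$, noting that $R > 22h$.

Given $n \ge N$, choose $j \ge 0$ with $22 \cdot 2^jh \le n - R < 44 \cdot 2^jh$. Then $5R < 44 \cdot 2^jh$. As $7$ is coprime to $g$, we can choose $E$ so that
$$n - \sum F - h(22 \cdot 2^j - 6) = gt$$
for an integer $t$. The left side is non-negative and less than $22 \cdot 2^jh + 2R < 2^jg$, so $0 \le t < 2^j$. Let $T$ be the partition that Lemma \ref{third} gives for $j$ and $t$. The set $hT$ consists of multiples of $5$, so it is disjoint from $F$, and $F \cup hT$ is a $43$-free $\gamma$-partition of $n$.
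\end{proof}

With these lemmas in hand, we turn to the construction.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to take $0 < \epsilon < 1$ and prove the bound with $5\epsilon$ in place of $\epsilon$. Let $m$ be large in terms of $\epsilon$ alone, and put
$$x := \max\big(me^{\alpha+2\epsilon}, \alpha^{-1}, \sqrt{q}\big), \qquad L := \log x, \qquad X := xL^3, \qquad w := xL^{-7}.$$
Since $x \ge m$, all of these are large, whatever $\alpha$ is. By Chebyshev's estimates we can fix a power of two $y \ll L$ for which $P > x^2$.

Apply Lemma \ref{all} with $xL^2 \le h < 5xL^2$. Then $N \ll X$ and $\gamma \ll \frac{1}{xL}$. In particular $\gamma < \frac{1}{2x} \le \frac{\alpha}{2}$, and all parts of a $\gamma$-partition exceed $x$. We will construct an $m$-large set $A$ with $\sum A^{-1} = \alpha - \gamma$, each of whose elements is at most $x$ or divisible by $43$. Such a set is disjoint from every $43$-free $\gamma$-partition, and taking unions gives
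\begin{equation} \label{glue}
\nam \le \sum A + N.
\end{equation}

Most of $A$ will come from the set $S = \{s_1, \ldots, s_l\}$ of $w$-smooth integers in $[me^{\epsilon}, x]$ that are not of the form $43 \cdot 2^j$. The integers in this interval have reciprocal sum at least $\alpha + \epsilon - \frac1m$. Those of the form $43 \cdot 2^j$ contribute at most $\frac2m$. Those that are not $w$-smooth contribute at most
$$\sum_{\substack{w < v \le x \\ v \text{ prime}}} \frac1v \sum_{b \le L^7} \frac1b \ll \frac{\log^2 L}{L},$$
because $(w,x]$ is covered by $O(\log L)$ intervals $(z, 2z]$ with $z \ge w$, and the primes in each have reciprocal sum at most $\pi(2z)/z \ll 1/L$. Hence $\sum S^{-1} > \alpha$. For $0 \le i \le l$ define
$$\beta_i := 43\Big(\alpha - \gamma - \frac{1}{s_1} - \ldots - \frac{1}{s_i}\Big),$$
so that $\beta_0 > \frac{21}{x}$ and $\beta_l < 0$.

Next we simplify the denominators of the $\beta_i$. Let $Q$ be the least common multiple of $q$, the elements of $S$, and the denominators of the unit fractions that make up $\gamma$. Let $U$ be the set of prime powers that exactly divide $Q$. Every $u \in U$ divides $q$ or is at most $X$, so $u \le x^2 < P$, and those that divide $q$ add up to at most $q$. Together, $q$ and the denominators in $\gamma$ have $O(L^2)$ prime factors, so $|U| \le w + O(L^2) \ll w$. There are unique integers $0 \le a_{u,i} < u$ with
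$$\beta_i \equiv \sum_{u \in U} \frac{a_{u,i}}{u} \pmod{1}.$$
Let $V$ be the set of odd $u \in U$ that do not divide $P$. With the sets from Lemma~\ref{large}, each chosen once and for all, put
$$C_i := \bigcup_{u \in V} C(u, a_{u,i}), \qquad \rho_i := \beta_i - \sum C_i^{-1}.$$
This union is disjoint. Indeed, a common element for $u \neq u'$ would be divisible by $u$ and have odd part dividing $u'P$, which forces $u \mid P$. Now let $k$ be the least power of two with $k \ge \max(q, X)$. Every $u \in U \setminus V$ divides $kP$, so Lemma \ref{large} shows that $kP\rho_i \in \mathbb{Z}$ for all $i$.

We now choose where to stop. Only $O(L^2)$ of the $a_{u,0}$ are non-zero, so
$$\rho_0 > \frac{21}{x} - O\Big(\frac{L^2}{X}\Big) > \frac{y}{X},$$
whereas $\rho_l \le \beta_l < 0$. Fix an index $i$ with $\rho_i \ge \frac{y}{X} > \rho_{i+1}$. Since $\beta_i - \beta_{i+1} = \frac{43}{s_{i+1}}$, we have $a_{u,i} = a_{u,i+1}$ whenever $u$ is coprime to $s_{i+1}$. Thus only $O(L)$ of the sets $C(u,a_{u,i})$ change on passing from $i$ to $i+1$, and each change affects the reciprocal sum by less than $\frac2X$. Using $s_{i+1} \ge me^{\epsilon}$ and $X \ge mL^3$, we get
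\begin{equation} \label{stop}
\frac{y}{k} \le \rho_i < \frac{y}{X} + \frac{43}{s_{i+1}} + O\Big(\frac{L}{X}\Big) \le \frac{43e^{-\epsilon} + O(L^{-2})}{m} < \frac{43}{m} < 2.
\end{equation}
Lemma \ref{small} therefore provides a set $B$ with $\sum B^{-1} = \rho_i$, and we define
$$A := \{s_1, \ldots, s_i\} \cup 43B \cup 43C_i.$$

The elements of $B$ have odd part dividing $P$ and those of $C_i$ do not, so $B$ and $C_i$ are disjoint. The elements of $C_i$ exceed $\frac{X}{2} > x$, and those of $B$ exceed $k > x$ or are powers of two, so $43B$ and $43C_i$ both avoid $S$. It follows that
$$\sum A^{-1} = \frac{1}{s_1} + \ldots + \frac{1}{s_i} + \frac{\beta_i}{43} = \alpha - \gamma.$$
By \eqref{stop}, the elements of $43B$ are at least $\frac{43}{\rho_i} > m$. So $A$ is $m$-large, and each of its elements is at most $x$ or divisible by $43$, as required.

It remains to add up. We have $\sum S \le \frac12(x^2 - m^2) + x$, while Lemmas \ref{small} and~\ref{large} give
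$$\sum B + \sum C_i \ll \Big(k + \sum_{u \in V}(u + X)\Big) y^2\pi(y) \ll (q + wX)\frac{L^3}{\log L}.$$
As $wXL^3 = x^2/L$ and $N \ll X$, inequality \eqref{glue} becomes
$$\nam \le \tfrac12(x^2 - m^2) + O\Big(\frac{x^2}{L} + \frac{qL^3}{\log L}\Big).$$
If $q \le x$, the second error term is absorbed by the first. If $q > x$, it is at most $q\log^3 q/\log\log q$. Since $L$ is large in terms of $\epsilon$, in both cases
$$\nam \le \tfrac12(e^{\epsilon}x^2 - m^2) + O\Big(\frac{q\log^3 q}{\log\log q}\Big).$$
The theorem follows on inserting $x^2 \le e^{2\alpha+4\epsilon}m^2 + \alpha^{-2} + q$.
\end{proof}

\section{Bounds on $\na$} \label{one}
Fixing $m$ in Theorem \ref{main} gives the first of van Doorn's results in a sharper form.

\begin{theorem} \label{thmone}
For all positive rationals $\alpha = \frac{p}{q}$ we have
$$\na \ll \frac{q\log^3 q}{\log\log q} + \frac{1}{\alpha^2} + e^{2\alpha}.$$
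In particular \eqref{first} holds, with a constant that does not depend on $\epsilon$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $\epsilon = 1$ and $m = m_0$, which is then an absolute constant, and use $\na \le n_{\alpha,m_0}$. To deduce \eqref{first}, note that $\alpha \ge \frac1q$ implies $\alpha^{-2} \le q/\alpha$.
\end{proof}

The term $e^{2\alpha}$ has the right order of magnitude, as it is shown in \cite[Section~2]{vd} that $\na > \frac{1}{18}e^{2\alpha}$.

\section{Bounds on $\nam$ for fixed $\alpha$} \label{two}
Fixing $\alpha$ instead gives the second result.

\begin{theorem} \label{thmtwo}
If $\alpha$ is a fixed positive rational, then $\nam/m^2 \to \frac12(e^{2\alpha} - 1)$ as $m \to \infty$.
\end{theorem}

\begin{proof}
The last two terms in Theorem \ref{main} do not depend on $m$, and $\epsilon$ is arbitrary, so the upper limit is at most $\frac12(e^{2\alpha} - 1)$. For the lower limit, let $A$ be an $m$-large $\alpha$-partition of $\nam$ and put $z := me^{\alpha}$. Since $a - z^2/a$ is negative for $0 < a < z$ and non-negative for $a \ge z$,
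$$\nam - \alpha z^2 = \sum_{a \in A}\Big(a - \frac{z^2}{a}\Big) \ge \sum_{m \le a < z}\Big(a - \frac{z^2}{a}\Big) = \frac{z^2 - m^2}{2} - \alpha z^2 + O_{\alpha}(m).$$
Hence $\nam \ge \frac12(e^{2\alpha} - 1)m^2 - O_{\alpha}(m)$.
\end{proof}

\end{document}
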